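\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Pf}{\mathrm{Pf}}

\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Torelli theorems for the curve of lines\\ on a prime Fano threefold of genus 8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be a \emph{prime Fano threefold of genus 8}, that is, a nonsingular complex projective threefold whose Picard group is generated by the ample class $-K_X$, with $(-K_X)^3=14$. The Hilbert scheme of lines on $X$ is a curve $\Gamma$ of arithmetic genus 26, nonsingular when $X$ is general. It carries a theta-characteristic $L$ which embeds it in $\PP^5$.

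The intermediate jacobian does not determine $X$, and one looks for a substitute. Following Mukai's treatment of genus 12 \cite{Mu04}, Flamini and Sernesi \cite{FS} proved that a \emph{general} $X$ is determined by the \emph{pair} $(\Gamma,L)$. At the end of their \S4 they suggested that $L$ should be the only theta-characteristic of $\Gamma$ with six sections, so that $\Gamma$ alone would determine $X$. Reconstruction theorems from categorical data have appeared since (see \cite{JLZ}), but we know of no improvement of the result of \cite{FS} on the curve of lines.

We show that either of the two hypotheses, the generality of $X$ or the knowledge of $L$, can be removed. We also show that the suggested uniqueness of $L$ holds for general $X$ and fails for a special one. The result is the following (Theorem \ref{T:main}).

\begin{main}
Let $X,X'$ be prime Fano threefolds of genus 8, and let $(\Gamma,L)$, $(\Gamma',L')$ be the associated pairs.
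\begin{description}
\item[(i)] Every isomorphism of schemes $f:\Gamma\to\Gamma'$ with $f^*L'\cong L$ is induced by a unique isomorphism $X\to X'$. In particular \emph{every} $X$ is determined by $(\Gamma,L)$.
\item[(ii)] If $X$ is general, $L$ is the only theta-characteristic of $\Gamma$ with $h^0\ge6$. For such $X$ and arbitrary $X'$, every isomorphism $\Gamma\to\Gamma'$ is induced by a unique isomorphism $X\to X'$. In particular a general $X$ is determined by $\Gamma$ \emph{alone}.
\item[(iii)] There is an $X$ such that $\Gamma$ is nonsingular and has an involution $\sigma$ with $\sigma^*L\not\cong L$. This involution is not induced by an automorphism of $X$.
\end{description}
\end{main}

By (iii), the common generalization of (i) and (ii) is false. The example also gives two threefolds over a number field which are not isomorphic over that field but have isomorphic curves of lines. Over $\CC$ only finitely many threefolds can share a given $\Gamma$. We do not decide whether two special non-isomorphic ones can do so.

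The proofs are organized as follows. For (i) we keep the plan of \cite{FS}, which passes through the Palatini quartic $W\subset\PP^5$ singular along $\Gamma$, and we use the same resolution of the ideal of $\Gamma$. The two arguments of \cite{FS} which need generality are replaced. We recover $X$ from $W$ by comparing the two small resolutions of $W$ studied by Kuznetsov \cite{Ku}. We recover $W$ from its partial derivatives through the dichotomy of Wang \cite{Wa}, which refines a lemma of Carlson and Griffiths \cite{CaG}.

For (ii) we degenerate $\Gamma$ to a union of five twisted cubics and ten lines. This leaves at most six theta-characteristics with $h^0\ge6$. The symmetries of the modular curve of level 11, which is a curve of lines by the work of Adler \cite{AR}, reduce the number to one.

For (iii) we take a threefold with an action of $A_5$. Its pfaffian cubic is the sum of the ten monomials given by the faces of the six-vertex triangulation of the real projective plane. The involution is an explicit linear transformation of the Pl\"ucker space of lines of $\PP^4$.

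There are five sections. In \S1 we collect the properties of $\Gamma$ which hold without generality assumptions. Sections 2, 3 and 4 contain the work for (i), (ii) and (iii), and the conclusions are drawn in \S5.

\section{The curve $\Gamma$ of an arbitrary threefold}

Fix a vector space $V$ of dimension 6. A five-dimensional space of skew forms $U\subset\bigwedge^2V^\vee=H^0(\Omega^1_{\PP(V)}(2))$ defines
\[
X=G(2,V)\cap\PP(U^\perp),\qquad Y=\{\Pf=0\}\subset\PP(U),
\]
and a map of vector bundles of rank five
\[
\phi:U\otimes\OO_{\PP(V)}\longrightarrow\Omega^1_{\PP(V)}(2),\qquad \phi_v(u)=u(v,\cdot).
\]
Let $D_k(\phi)$ be the scheme where $\phi$ has rank at most $k$. We put
\[
W=D_4(\phi),\qquad \Gamma=D_3(\phi),\qquad L=\OO_\Gamma(1).
\]
We use the following known results.

\begin{description}
\item[(A)] (\cite{Mu89}; see \cite{BKM} for complete proofs.) Every prime Fano threefold of genus 8 is of the form $X$. The restriction to $X$ of the tautological bundle is simple and depends only on the abstract variety $X$. The isomorphisms $X\to X'$ correspond bijectively to the elements of $\PGL(V)$ taking $U$ to $U'$.

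\item[(B)] (\cite{Ku}, \S2.) $X$ is a nonsingular threefold if and only if $Y$ is a nonsingular cubic. In this case $U$ contains no form of rank two, $D_2(\phi)=\emptyset$, and $W$ is a quartic hypersurface whose singular set is the curve $\Gamma$. The schemes
\[
Z_X=\{(x,v)\in X\times\PP(V):v\in x\},\qquad
Z_Y=\{(u,v)\in \PP(U)\times\PP(V):\phi_v(u)=0\}
\]
are $\PP^1$-bundles over $X$ and $Y$. Both map onto $W$, isomorphically over $W\setminus\Gamma$ and with fibres $\PP^1$ over $\Gamma$.

\item[(C)] (\cite{ClG}.) The lines on a nonsingular cubic threefold $Y$ form a nonsingular surface $F$. Its canonical class $K_F$ is the Pl\"ucker class, $K_F^2=45$, and $\Omega^1_F$ is globally generated. In particular $F$ contains no rational curve.
\end{description}

Suppose that $X$ is a nonsingular threefold. The lines of $G(2,V)$ correspond to flags $V_1\subset V_3\subset V$, and the Hilbert scheme of lines of $X$ is defined in the flag variety by $U(V_1,V_3)=0$. As $D_2(\phi)$ is empty, the image of $\phi_{|\Gamma}$ is a subbundle of rank three, and its annihilator is the only possible $V_3$. So the Hilbert scheme of lines is isomorphic to $\Gamma$ as a scheme. By (A), the pair $(\Gamma,L)$ is intrinsic to $X$.

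The next statement is proved in \cite{FS}, \S1, for general $U$. We repeat the computation because we need it also when $\Gamma$ or $X$ is singular.

\begin{prop}\label{P:coh}
Let $U$ be any subspace for which $\Gamma$ has dimension one, and let $\II$ be the ideal sheaf of $\Gamma$. Then $\Gamma$ is Cohen--Macaulay of degree 25, $\omega_\Gamma\cong L^2$, and
\[
h^0(\OO_\Gamma)=1,\quad h^1(\OO_\Gamma)=26,\quad H^0(L)=V^\vee,\quad h^0(\II(3))=6 .
\]
\end{prop}

\begin{proof}
Since $\Gamma$ has the expected codimension, the self-dual complex of Gulliksen and Neg{\aa}rd \cite{GN} is exact:
\[
0\to\OO(-8)\to(\Omega^4)^{\oplus5}\to
(\mathcal End_0\,T\oplus\OO^{\oplus24})(-4)\to\Omega^1(-2)^{\oplus5}\to\II\to0 .
\]
Hence $\Gamma$ is Cohen--Macaulay and $\omega_\Gamma\cong\OO_\Gamma(8-6)$.

By Bott's formula $\Omega^4(1)$, $\Omega^4(3)$ and $\Omega^1(k)$, for $-4\le k\le1$ and $k\ne0$, have no cohomology. The Euler sequence
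\[
0\to\Omega^1(k)\to V\otimes\Omega^1(k+1)\to T\otimes\Omega^1(k)\to0
\]
shows that $\mathcal End_0\,T(k)$ has no cohomology for $k=-4,-3$, and has only $H^1=V$ for $k=-1$. Therefore the only nonzero cohomology groups of $\II$, $\II(1)$ and $\II(3)$ are $H^2(\II)$, $H^2(\II(1))$ and $H^0(\II(3))$. Their dimensions are $5+21$, $6$ and $6$. All the assertions follow, the degree being $\chi(L)-\chi(\OO_\Gamma)$.
\end{proof}

In the two lemmas below $X$ is any nonsingular threefold of the above form.

\begin{lemma}\label{L:hess}
The hessian matrix of $W$ has rank at least three at every point of $\Gamma$.
\end{lemma}

\begin{proof}
Near $v\in\Gamma$ the map $\phi$ is the direct sum of an identity matrix and of a $2\times2$ matrix $\mu$ vanishing at $v$. Locally $W$ is given by $\det\mu=0$, and $Z_Y$ is given in $\PP(V)\times\PP^1$ by $\mu e=0$. Since $Z_Y$ is nonsingular of dimension four, the two components of $d\mu_v\cdot e$ are independent for every $e\neq0$. So no linear form of rank one on the space of matrices annihilates the image of $d\mu_v$. This image is thus the whole space or a hyperplane not tangent to the quadric $\det=0$. The determinant has rank four or three on it.
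\end{proof}

\begin{lemma}\label{L:fano}
The map $v\mapsto\ker\phi_v$ embeds $\Gamma$ as a divisor in $F$. One has $K_F\cdot\Gamma=30$, and $3\Gamma$ is numerically equivalent to $2K_F$. For every irreducible component $C$ of $\Gamma$ the number $K_F\cdot C$ is divisible by 6.
\end{lemma}

\begin{proof}
Let $E$ be the tautological subbundle on $G(2,U)$. Then $\Gamma$ is isomorphic to the zero scheme in $G(2,U)\times\PP(V)$ of a section of $E^\vee\boxtimes\Omega^1(2)$, and it maps to $F$. The fibre over a pencil of forms is the projective space of their common kernel. This kernel has dimension at most one, because a pencil of skew forms in four variables contains a form of rank two. So the map is a closed embedding, and the image is a divisor because $\Gamma$ is Cohen--Macaulay.

The Chern classes $c_1,\dots,c_5$ of $\Omega^1(2)$ are $4,7,6,3,0$. With $a,b$ the Chern roots of $E^\vee$, we get
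\[
K_F\cdot\Gamma=\int_{G(2,U)}(a+b)\bigl(c_2c_3\,a^2b^2(a+b)+c_1c_4\,ab(a^3+b^3)\bigr)=42-12=30 .
\]
Adjunction gives $\Gamma^2=20$. Then $3\Gamma-2K_F$ has square zero and is orthogonal to $K_F$, so it is numerically trivial by the Hodge index theorem. Finally $2\deg L_{|C}=(K_F+\Gamma)\cdot C=\frac53K_F\cdot C$, which gives the last assertion.
\end{proof}

\section{Reconstruction of $X$ from $\Gamma\subset\PP(V)$}

In this section $U$ and $U'$ define nonsingular threefolds $X$ and $X'$. No generality is assumed.

\begin{prop}\label{P:WX}
If $W=W'$ then $U=U'$.
\end{prop}

\begin{proof}
Let $W^0$ be the nonsingular locus of $W$ and $h$ the hyperplane class. Let $Z$ be one of the three fourfolds $Z_X$, $Z_{X'}$, $Z_Y$, and let $H_Z$ be the pullback of the ample generator of the Picard group of its base. The class $H_Z$ is not ample, while $H_Z+kh$ is very ample for every $k>0$. The complement of $W^0$ in $Z$ has codimension two, so
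\[
\Pic(W^0)=\Pic(Z)=\ZZ h\oplus\ZZ H_Z ,
\]
and sections of line bundles on $Z$ can be computed on $W^0$.

The group $\Pic(W^0)/\ZZ h\cong\ZZ$ has only two generators. Hence two of the three fourfolds, say $Z_1$ and $Z_2$, satisfy $H_{Z_1}=H_{Z_2}+kh$ for some $k$. One linear system on $W^0$ then embeds both, so the identity of $W^0$ extends to an isomorphism $Z_1\cong Z_2$ over $W$. Since neither $H_{Z_i}$ is ample, $k=0$. The two $\PP^1$-bundle structures therefore coincide.

The cubic $Y$ has index two and is not isomorphic to $X$ or $X'$. So the two fourfolds are $Z_X$ and $Z_{X'}$. Their fibres give the same family of lines of $\PP(V)$, which means that $X=X'$ in $G(2,V)$. Taking linear spans we get $U=U'$.
\end{proof}

\begin{lemma}\label{L:sum}
There is no nontrivial decomposition $V=V_1\oplus V_2$ for which the equation of $W$ is a sum $W_1+W_2$ of forms on $V_1$ and $V_2$.
\end{lemma}

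\begin{proof}
Suppose there is one. Since $W$ is singular, we may assume that $W_1$ has a nonzero critical point $v$. The hessian of $W$ at $v$ annihilates $v$ and $V_2$, so $\dim V_2\le2$ by Lemma \ref{L:hess}. Then $\dim V_1\ge4$, and the same argument shows that $W_2$ has no nonzero critical point. Thus $\Gamma_{\rm red}\subset\PP(V_1)$. At a general point of $\Gamma_{\rm red}$ the hessian annihilates $V_2$ and the two-dimensional subspace of $V_1$ given by the tangent line. Hence $\dim V_2=1$.

The reflection acting as $1$ on $V_1$ and as $-1$ on $V_2$ preserves $W$. By Proposition \ref{P:WX} it preserves $U$. Its nonzero anti-invariant skew forms have rank two, so every form of $U$ is invariant and has $V_2$ in its kernel. Then the pfaffian vanishes on $U$, contradicting (B).
\end{proof}

\begin{prop}\label{P:GX}
If $\Gamma=\Gamma'$ as subschemes of $\PP(V)$ then $U=U'$.
\end{prop}

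\begin{proof}
The derivatives of a determinant lie in the ideal of its submaximal minors, so the partial derivatives of $W$ belong to $H^0(\II(3))$. They are independent, because $W$ has no point of multiplicity $\ge3$ (Lemma \ref{L:hess}). By Proposition \ref{P:coh} they form a basis, and the same holds for $W'$.

We now argue as in \cite{CaG} and \cite{Wa}. Regard $W$ and $W'$ as symmetric four-linear forms. There is $A\in\mathrm{End}(V)$ with $W'(a,b,c,d)=W(Aa,b,c,d)$. By symmetry, every polynomial $P$ in $A$ satisfies
\[
W(Pa,b,c,d)=W(a,Pb,c,d).
\]
If $A$ is not a scalar, we can choose $P\ne0,1$ with $P^2=0$ or $P^2=P$. In the first case $W(Pa,Pa,\cdot,\cdot)=0$, so $W$ has a point of multiplicity $\ge3$. In the second case the decomposition $V=\ker P\oplus\mathrm{Im}\,P$ contradicts Lemma \ref{L:sum}. Hence $A$ is a scalar, $W=W'$, and Proposition \ref{P:WX} applies.
\end{proof}

\section{Theta-characteristics on a degenerate curve}

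Let $U_0$ be spanned by five general skew forms $u_1,\dots,u_5$ of rank two, and let $\Gamma_0$ be the corresponding scheme $D_3(\phi)$. Each $N_i=V/\ker u_i$ is a symplectic plane. We view $V$ as a subspace of $N_1\oplus\dots\oplus N_5$ and write $v=(v_1,\dots,v_5)$. Its orthogonal $R$ is a general subspace of dimension four, and
\begin{equation}\label{E:rel}
\sum a_iu_i\in\ker\phi_v\iff(a_1v_1,\dots,a_5v_5)\in R .
\end{equation}

The kernels of the projections $R\to N_i$ define five general lines $K_1,\dots,K_5$ of $\PP(R)=\PP^3$. No line meets all five. Let $T_k$ be the pair of lines meeting the four $K_i$ with $i\neq k$. For $i\ne k$ the pair $T_k$ cuts a pair of points on $K_i$, and it projects from $K_i$ to a pair of points of $\PP(N_i)$.

\begin{lemma}\label{L:deg}
\begin{description}
\item[(i)] $\Gamma_0$ is a nodal curve. It consists of ten disjoint lines $\ell_{ij}$ and five disjoint twisted cubics $C_i\cong K_i$. The line $\ell_{ij}$ meets only $C_i$ and $C_j$, and $C_i\cap\ell_{ij}$ is the pair $K_i\cap T_j$.
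\item[(ii)] For $i,j,k$ distinct, the map $v\mapsto v_i$ sends $C_j\cap\ell_{jk}$ to the pair of $\PP(N_i)$ defined by $T_k$.
\item[(iii)] For each $i$, the four pairs on $K_i$ form a general configuration of eight points of $\PP^1$. The same is true of the four pairs on $\PP(N_i)$.
\end{description}
\end{lemma}

\begin{proof}
At most two components $v_i$ of a nonzero $v\in V$ vanish. By \eqref{E:rel} the lines $\ell_{ij}=\{v_i=v_j=0\}$ lie on $\Gamma_0$. A point of $\Gamma_0$ with all $v_i\ne0$ would give a line of $\PP(R)$ on which the five projections have rank at most one. That line would meet all the $K_i$.

Suppose that only $v_i$ vanishes. Then $v\in\Gamma_0$ if and only if $v_j=\lambda_jr_j$ for all $j\ne i$, for some $r\in K_i$ and some scalars $\lambda_j$. The condition $v\in V$ says that $\sum\lambda_ju_j(r_j,\cdot)=0$ on $R$. This is a linear relation among the equations of the four planes $\langle r,K_j\rangle$. These planes meet only at $r$, so the relation is unique up to a scalar.

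To compute it, take $i=1$ and write $R=\CC^2\oplus\CC^2$ with coordinates $(x,y)$, so that $K_1=\{y=0\}$ and $K_j=\{x=M_jy\}$ with $M_5=0$. The planes have equations $\det(r,x-M_jy)=0$. Up to constant factors, $\lambda_2,\lambda_3,\lambda_4$ are therefore the $2\times2$ minors of the three linear forms $\det(r,M_j\,\cdot)$, and $\lambda_5=-\lambda_2-\lambda_3-\lambda_4$. So the $\lambda_j$ are quadratic forms in $r$. Moreover $\lambda_j(r)=0$ exactly when the other three planes contain a common line, that is, when $r\in T_j$.

The four pairs on $K_i$ are disjoint, since only one line through $r$ meets two given skew lines. Hence $r\mapsto(\lambda_j(r)r_j)$ parametrizes a twisted cubic $C_i$, with $\ell_{ij}$ as a chord. A common point of $C_i$ and $C_j$, coming from $r\in K_i$ and $r'\in K_j$, would give a line $\langle r,r'\rangle$ meeting all five $K_m$. So $\Gamma_0$ is supported on the nodal curve described in (i), which has degree 25. By Proposition \ref{P:coh} it is reduced. This proves (i), and (ii) follows from the parametrization.

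For (iii) take the $M_j$ traceless. Then $\det(r,M_j\,\cdot)$ is the polar of an arbitrary binary quadratic form $q_j$, and $\lambda_2,\lambda_3,\lambda_4$ are the jacobians of the pairs of the $q_j$. The jacobian gives an isomorphism $\bigwedge^2S^2\CC^2\cong S^2\CC^2$, so we obtain a general triple of quadratic forms. Four general quadratic forms can be rescaled to have sum zero, which proves the first assertion. The second is its projective dual.
\end{proof}

We need an elementary interpolation statement.

\begin{lemma}\label{L:int}
Take finitely many general points of the affine line. Among them fix disjoint pairs $\{p_m,q_m\}$, $1\le m\le l$, and one further point $x_0$. Let $\Phi$ be a rational function with zeros and poles at these points only, with simple poles at the $p_m,q_m$ and with odd order at $x_0$. Put $\Phi_m=(x-p_m)(x-q_m)\Phi$, and choose $c_m$ with $c_m^2=\Phi_m(q_m)/\Phi_m(p_m)$. Then the polynomials $f$ of degree $<e$ satisfying $f(p_m)=c_mf(q_m)$ for all $m$ form a space of dimension $\max(e-l,0)$.
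\end{lemma}

\begin{proof}
We use induction on $l$, and may assume $e,l>0$. Let $x_0$ tend to $p_1$, keeping the orders of $\Phi$ fixed. For every choice of the square roots, $c_1$ tends to $0$ or $\infty$, while the other $c_m$ have finite nonzero limits. The first condition becomes $f(p_1)=0$ or $f(q_1)=0$. Divide $f$ by the corresponding linear factor and multiply $\Phi$ by its square. The other conditions are now those of the lemma for $e-1$ and $l-1$, with $q_1$ in the role of $x_0$. We conclude by semicontinuity.
\end{proof}

\begin{prop}\label{P:bound}
Let $\Gamma_0^\nu$ be the normalization of $\Gamma_0$ at some of its nodes, and let $\theta$ be a line bundle with $\theta^2\cong\omega_{\Gamma_0^\nu}$. Then $h^0(\theta)\le6$. Equality implies that $\Gamma_0^\nu=\Gamma_0$, and it holds for at most six line bundles $\theta$.
\end{prop}

\begin{proof}
\emph{Step 1: the bound.} A component containing $n$ nodes of $\Gamma_0^\nu$ has $n$ even, and $\theta$ has degree $n/2-1$ on it. Put $w_{ij}=2$ if $\ell_{ij}$ keeps its four nodes, $w_{ij}=1$ if it keeps one node on each of $C_i$ and $C_j$, and $w_{ij}=0$ otherwise. If $\ell_{ij}$ keeps only the two nodes on $C_i$, we call it a \emph{loop} of $C_i$. If $C_i$ has $l_i$ loops, then
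\[
h^0(\theta_{|C_i})=l_i+\tfrac12\textstyle\sum_jw_{ij}.
\]

Choose an ordering $\prec$ of the five cubics and put
\[
b_i=\tfrac12\Bigl(\sum_{j\succ i}w_{ij}-\sum_{j\prec i}w_{ij}\Bigr).
\]
A section $s$ of $\theta$ which vanishes on $C_j$ vanishes at $w_{ij}$ given nodes of $C_i$. So if $s$ vanishes on all the cubics preceding $C_i$, its restriction to $C_i$ is represented by a polynomial $f$ of degree $<l_i+b_i$, with
\[
s^2=f^2\,\Phi\,dx,\qquad \Phi=\prod(x-p)^{\pm1}.
\]
The product is over the nodes of $\Gamma_0^\nu$ on $C_i$, and the exponent is $+1$ at those where $s$ is forced to vanish.

On a loop $\theta$ has degree zero. A loop therefore imposes a condition $f(p)=cf(q)$ at its two nodes. The residues of $s^2$ at $p$ and $q$ are opposite, so $c^2$ is as in Lemma \ref{L:int}. By that lemma and Lemma \ref{L:deg}(iii), these restrictions form a space of dimension at most $\beta_i$, where
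\[
\beta_i=\max(b_i,0)\ \text{ if some }w_{ij}\ne0,\qquad \beta_i=1\ \text{ otherwise}.
\]
In the second case, if $l_i>0$, we ignore one loop and take one of its nodes as $x_0$. A section vanishing on all five cubics is zero. Hence
\begin{equation}\label{E:beta}
h^0(\theta)\le\beta_1+\dots+\beta_5 .
\end{equation}

Now average over the 120 orderings. The mean of $\max(b_i,0)$ is a convex function of $(w_{ij})_{j\neq i}\in[0,2]^4$. At a vertex of this cube with $0,1,2,3,4$ nonzero coordinates its value is
\[
0,\quad\tfrac12,\quad\tfrac23,\quad1,\quad\tfrac65
\]
respectively. So the mean of $\beta_i$ is at most $6/5$, with equality only if $w_{ij}=2$ for all $j$. Thus $h^0(\theta)\le6$, and equality forces $\Gamma_0^\nu=\Gamma_0$.

\emph{Step 2: the case of equality.} Write $\theta=\OO_{\Gamma_0}(1)\otimes\eta$. The bundle $\eta$ has trivial square, so it is obtained from trivial bundles on the components by gluing with a sign at each node. Put $\epsilon_{jk}=1$ if the signs at the two points of $C_j\cap\ell_{jk}$ differ, and $\epsilon_{jk}=0$ otherwise.

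For every ordering, \eqref{E:beta} reads $6\le4+2+0+0+0$. So the sections vanishing on $C_i$ form a two-dimensional space $H_i$. For $j\ne i$, it restricts isomorphically onto the space of sections of $\theta_{|C_j}$ vanishing on $C_j\cap\ell_{ij}$. For $j,k\ne i$ it also restricts isomorphically onto $H^0(\theta_{|\ell_{jk}})$, since a nonzero section of $\theta_{|C_j}$ cannot have four zeros. The same holds for the space $N_i^\vee$ of sections of $\OO_{\Gamma_0}(1)$.

Let $i,j,k,l$ be distinct, and consider the hexagon of components
\[
C_j,\ \ell_{jk},\ C_k,\ \ell_{kl},\ C_l,\ \ell_{lj}.
\]
On each of them, say $Z$, a fixed basis of $H_i$ can be written as $M_Zv_i$ with $M_Z\in\mathrm{GL}(N_i)$. Choose an involution $s_k\in\mathrm{GL}(N_i)$ whose two eigenlines are the pair defined by $T_k$. By Lemma \ref{L:deg}(ii), the gluing along $C_j\cap\ell_{jk}$ says that $M_{C_j}^{-1}M_{\ell_{jk}}=\pm s_k^{\epsilon_{jk}}$. The sign is that of $\eta$ at the node where $s_k$ has eigenvalue $1$. Going around the hexagon we find
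\begin{equation}\label{E:word}
s_k^{\epsilon_{jk}}\,s_j^{\epsilon_{kj}}\,s_l^{\epsilon_{kl}}\,s_k^{\epsilon_{lk}}\,s_j^{\epsilon_{lj}}\,s_l^{\epsilon_{jl}}=\pm1,
\end{equation}
where the right side is the product of the six signs.

By Lemma \ref{L:deg}(iii), $s_j,s_k,s_l$ are three general involutions of $\PP^1$. The free product $\ZZ/2*\ZZ/2*\ZZ/2$ embeds in $\PGL_2(\CC)$, so the word in \eqref{E:word} must be trivial in this free product. Abelianizing, we see that $\epsilon_{jk}=\epsilon_k$ depends only on $k$. The word is then $(s_k^{\epsilon_k}s_j^{\epsilon_j}s_l^{\epsilon_l})^2$, so at most one of $\epsilon_j,\epsilon_k,\epsilon_l$ is nonzero. This leaves six possibilities for $(\epsilon_1,\dots,\epsilon_5)$.

In each case the monodromy of $\eta$ is known on the cycles of length two of the dual graph, and \eqref{E:word} determines it on the hexagons. These cycles generate the first homology of the graph. So $\eta$ is determined.
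\end{proof}

\begin{prop}\label{P:unique}
For general $U$, the only theta-characteristic of $\Gamma$ with $h^0\ge6$ is $L$.
\end{prop}

\begin{proof}
Let $\mathcal G\subset G(5,\bigwedge^2V^\vee)$ be the open set where $X$ and $\Gamma$ are nonsingular of the expected dimensions. The theta-characteristics of the curves $\Gamma$ form a finite \'etale cover of $\mathcal G$, on which $h^0\ge6$ is a closed condition. Let $\mathcal S$ be the union of the connected components on which it holds identically, and let $n$ be the degree of $\mathcal S\to\mathcal G$. We must show that $n=1$.

Take a disc in the grassmannian centred at $U_0$ whose other points lie in $\mathcal G$. By Proposition \ref{P:coh} and Lemma \ref{L:deg}, the curves $\Gamma$ form a flat family of stable curves over it. By Cornalba's construction \cite{Co}, after a finite base change every family of theta-characteristics on the punctured disc has a limit. The limit is given by a square root $\theta$ of the dualizing sheaf of a partial normalization of $\Gamma_0$, and $h^0(\theta)$ is at least the generic value. When no node is normalized, the family extends to a line bundle on the family of stable curves.

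By Proposition \ref{P:bound}, this last case occurs for all $n$ sheets of $\mathcal S$. Their limits are distinct, because an \'etale double cover of the family which splits over the central fibre splits over the nearby fibres. Hence $n\le6$.

There is a subspace $U$ with nonsingular $X$ which is invariant under a subgroup $G=\mathrm{PSL}_2(\mathbb F_{11})$ of $\PGL(V)$ (\cite{Pr}, Example 2.9 and Remark 2.10). The singular curve of its quartic $W$ is Klein's $A$-curve, a birational model of degree 25 of the modular curve of level 11 (\cite{AR}, Appendix V; \cite{Do}, Example 2.9). The modular curve has genus 26, so by Proposition \ref{P:coh} it is isomorphic to $\Gamma$. Thus $U\in\mathcal G$.

The connected group $\PGL(V)$ preserves $\mathcal S$, so $G$ permutes the $n\le6$ points of $\mathcal S$ over $U$. Being simple of order divisible by 11, it fixes each of them. But the group of $G$-invariant line bundles on the modular curve is infinite cyclic (\cite{AR}, \S24; \cite{Do}, Theorem 2.4). It contains only one square root of the canonical bundle, and so $n=1$.
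\end{proof}

\section{A curve of lines with an extra involution}

In this section $a,b,c$ denote the three elements of $\ZZ/3$ in some order. Let $U$ be the hyperplane $\sum(x_a+y_a)=0$ of $\CC^6$, and let
\[
B=y_0y_1y_2+\sum_ax_ay_by_c+\sum_{a}x_ay_a(x_b+x_c).
\]
The ten monomials of $B$ are the faces of the icosahedron modulo the antipodal map. The permutations of the six coordinates which preserve $B$ form a doubly transitive group $G\cong A_5$, which acts irreducibly on $U$. It contains $g:a\mapsto a+1$ and $\tau:a\mapsto-a$, and these generate the normalizer of $\langle g\rangle$.

The involution $\iota:x_a\leftrightarrow y_a$ takes $B$ to the sum $A$ of the other ten squarefree cubic monomials, so it normalizes $G$. By a character computation the invariant cubics on $U$ form a two-dimensional space, which is spanned by $A$ and $B$. This pencil is studied in \cite{vGY}, and equivariant pfaffian representations of cubics are studied in \cite{TZ}. We need an explicit one for $Y=\{B=0\}\subset\PP(U)$.

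Let $\xi$ be a primitive cube root of unity. We use independent coordinates $z,w,n,\bar w,\bar n$ on $U$, defined by
\[
x_a=z+\xi^a(w+n)+\xi^{-a}(\bar w+\bar n),\qquad
y_a=-z+\xi^a(w-n)+\xi^{-a}(\bar w-\bar n).
\]
The eigenspaces of $g$ are $U_0=\langle\partial_z\rangle$, $U_1=\langle\partial_w,\partial_n\rangle$ and $U_2=\langle\partial_{\bar w},\partial_{\bar n}\rangle$. The involution $\tau$ exchanges barred and unbarred coordinates, and $\iota$ changes the signs of $z,n,\bar n$. Substituting, we find
\begin{equation}\label{E:pencil}
\tfrac{1+t}2A+\tfrac{1-t}2B=4tz^3+6z\bigl(w\bar n+n\bar w+t(n\bar n-3w\bar w)\bigr)+c_t(w,n)+c_t(\bar w,\bar n),
\end{equation}
where $c_t(w,n)=w^3+3wn^2+t(9w^2n-5n^3)$. For $B$ we have $t=-1$ and
\[
c_{-1}=(w-n)(w^2-8wn-5n^2).
\]
Accordingly we put
\[
p=\partial_w+\partial_n,\qquad q_\rho=\rho\,\partial_{\bar w}+\partial_{\bar n},\qquad
\ell_\rho=\langle p,q_\rho\rangle,\qquad \rho=4\pm\sqrt{21}.
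\]
The two lines $\ell_\rho$ lie on $Y$.

\begin{lemma}\label{L:Ysm}
The cubic $Y$ is nonsingular.
\end{lemma}

\begin{proof}
No fixed point of $g$ is singular on $Y$, because $B(\partial_z)\ne0$ and $c_{-1}$ has distinct roots. For an element of order five, label the coordinates so that $B=\sum_{j\in\ZZ/5}t_jt_{j+1}(t_\infty+t_{j+3})$. The fixed point $t_\infty=-5$, $t_j=1$ is not on $Y$. The other fixed points are $t_\infty=0$, $t_j=\mu^j$, with $\mu$ a primitive fifth root of unity. There $\partial B/\partial t_\infty=0$ differs from $\partial B/\partial t_0=1+\mu+\mu^4$, so they are not singular. Hence every orbit of singular points has at least 15 elements.

A cubic threefold with isolated singularities has at most 12 of them, since each lowers the class 24 by at least two. Suppose then that $\mathrm{Sing}(Y)$ has positive dimension. The group $G$ has no proper subgroup of index less than five and no invariant linear subspace, so $Y$ is reduced and irreducible. An irreducible plane cubic has at most one singular point, and a normal cubic surface has at most four. Cutting with general linear spaces, we see that the top-dimensional part of $\mathrm{Sing}(Y)$ is a plane or a curve of degree at most four. Each of its components is invariant and spans $\PP(U)$. So it is a rational normal quartic. Such a curve contains a fixed point of $g$, a contradiction.
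\end{proof}

Let $V$ be the six-dimensional irreducible representation of the double cover $\mathrm{SL}_2(\mathbb F_5)$ of $G$. It preserves a symplectic form $\varepsilon$. It is also monomial: it has a basis $e_t$, indexed by the six coordinates $t\in\{x_a,y_a\}$, whose lines are permuted like the coordinates. By double transitivity, $\varepsilon(e_t,e_{t'})\ne0$ for $t\ne t'$. We scale the basis so that it is permuted by the lift of $g$ of order three and
\[
\varepsilon(e_{x_a},e_{x_{a+1}})=\varepsilon(e_{y_a},e_{y_{a+1}})=1 .
\]
Put $\gamma_k=\varepsilon(e_{x_a},e_{y_{a+k}})$.

The 15 terms of $\Pf(\varepsilon)$ correspond to the perfect matchings of the six coordinates. They are constant on the two $G$-orbits of matchings, which have five and ten elements. The first orbit consists of the matchings $\{x_ay_a,x_bx_c,y_by_c\}$, $\{x_ay_{a+1}\}_a$ and $\{x_ay_{a-1}\}_a$. This gives
\[
\gamma_0=-\gamma_1^3=-\gamma_2^3,\qquad \gamma_1=\gamma_2=\gamma_0\gamma_1\gamma_2=-\gamma_0^3 .
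\]
So $\gamma_1=\gamma_2=\zeta$ and $\gamma_0=\zeta^{-1}$, where $\zeta^4=-1$. Put $i=\zeta^2$. We embed $U$ equivariantly in $\bigwedge^2V^\vee$ by
\begin{equation}\label{E:forms}
u(e_t,e_{t'})=\varepsilon(e_t,e_{t'})\,m_{tt'}(u),\qquad
m_{tt'}=t+t'-i\,\frac{\partial^2B}{\partial t\,\partial t'} .
\end{equation}
The embedding and the action of $G$ on $\PP(V)$ are defined over $\QQ(\zeta)$.

\begin{lemma}\label{L:jets}
The pfaffian cubic of \eqref{E:forms} is $Y$, so the corresponding $X$ is a nonsingular threefold. The curve $\Gamma\subset F\subset\PP(\bigwedge^2U)$ contains the two points $\ell_\rho=[\psi_\rho]$, and has at $\ell_\rho$ the tangent vector $\dot\psi_\rho$, where
\[
\psi_\rho=p\wedge q_\rho,\qquad \dot\psi_\rho=\partial_z\wedge q_\rho-2\rho\,\partial_w\wedge\partial_n .
\]
\end{lemma}

\begin{proof}
Let $V_k$ be spanned by $\sum\xi^{ka}e_{x_a}$ and $\sum\xi^{ka}e_{y_a}$. A form in $U_k$ pairs $V_l$ with $V_m$ only if $k+l+m\equiv0\pmod 3$.

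At $p$ we have $m_{x_ay_a}=2(1+i)\xi^a$ and $m_{x_ay_b}=2(\xi^a-i\xi^b)$. The value of $p$ on the basis of $V_1$ is therefore
\[
6\zeta^{-1}(1+i)-6\zeta(1-i)=0 .
\]
So $V_1\subset\ker p$. The pfaffian is thus an invariant cubic vanishing at $p$. Since $A(p)\neq0=B(p)$, it is a multiple of $B$. At $\partial_z$ the entries $m_{x_bx_c}$, $m_{y_by_c}$, $m_{x_ay_a}$, $m_{x_ay_b}$ are $2+2i$, $-2$, $-2i$, $0$. The pfaffian there equals
\[
3\zeta^{-1}(2+2i)(-2)(-2i)+\zeta(-2i)^3=8\zeta^{-1}(3i-4)\ne0 .
\]
The first assertion follows from Lemma \ref{L:Ysm} and (B).

On $U_2$ the pfaffian is the product of a linear form, the restriction to $V_2\times V_2$, and of the determinant of the pairing of $V_0$ with $V_1$. The linear form vanishes at $\tau p$, so the determinant vanishes at $q_\rho$. Thus $q_\rho$ has a kernel vector $v\in V_1$. This is a point of $\Gamma$ with $\ker\phi_v=\ell_\rho$.

The image of $\phi_v$ is the sum of three lines $\phi_v(U_0)\subset V_2^\vee$, $\phi_v(U_1)\subset V_1^\vee$ and $\phi_v(U_2)\subset V_0^\vee$. The second is the annihilator of $v$ in $V_1^\vee$. A vector $\dot v$ is tangent to $\Gamma$ when $p(\dot v,\cdot)$ and $q_\rho(\dot v,\cdot)$ lie in this image. For $\dot v\in V_0$ the condition $q_\rho(\dot v,\cdot)\in\phi_v(U_1)$ is automatic, and $p(\dot v,\cdot)\in\phi_v(U_0)$ is one linear condition. So $\Gamma$ has a nonzero tangent vector which moves $p$ by $\alpha\partial_z$ and $q_\rho$ by $\alpha'\partial_w$, for some $\alpha,\alpha'$. By \eqref{E:pencil}, the line stays on $Y$ to first order only if $24\rho\,\alpha-12\alpha'=0$. This gives $\dot\psi_\rho$.
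\end{proof}

\begin{lemma}\label{L:Gsm}
The curve $\Gamma$ is nonsingular and irreducible. The elements of order five of $G$ act freely on it. The two points $\ell_\rho$ lie in distinct orbits, each with 20 elements.
\end{lemma}

\begin{proof}
Let $D\subset G$ be a dihedral subgroup of order 10 or 6. The restriction of $V$ to its double cover is the sum of two distinct characters and two irreducible planes. So $D$ has exactly two fixed points in $\PP(V)$. They are supported on the two orbits of $D$ on the coordinates, hence each is defined over $\QQ(\zeta)$. It follows that a $D$-invariant line belonging to $\Gamma$ is defined over $\QQ(\zeta)$.

Diagonalize an element of order five on $U$, with coordinates $\omega_k$ of weight $k\in\ZZ/5$. As $Y$ is nonsingular, $B$ contains all the monomials $\omega_k^2\omega_{-2k}$. So the only invariant lines of $Y$ are the coordinate lines with weights $\{1,4\}$ and $\{2,3\}$. They are invariant under the dihedral group of order 10, and they are conjugate to each other over $\QQ(\zeta)$. Hence they are not on $\Gamma$, and elements of order five act freely.

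The degree of $K_F$ on a $G$-invariant subcurve of $\Gamma_{\rm red}$ is therefore divisible by 5. By Lemma \ref{L:fano} it is divisible by 6 and at most 30. So $\Gamma$ is reduced and $G$ permutes its components transitively.

The lines of $Y$ invariant under $\langle g,\tau\rangle$ are $\langle p,\tau p\rangle$ and the two lines $\langle q_\rho,\tau q_\rho\rangle$. The first is not on $\Gamma$, because $\ker p=V_1$ and $\ker\tau p=V_2$. The other two are conjugate over $\QQ(\zeta,\xi)$, which does not contain $\sqrt{21}$, so they are not on $\Gamma$ either. A subgroup of order four lifts to a quaternion group whose centre acts on $V$ by $-1$, and it has no fixed point in $\PP(V)$. Thus all stabilizers on $\Gamma$ have order at most three. In particular the orbit of $\ell_\rho$ has 20 elements. Its $g$-fixed points are $\ell_\rho$ and $\tau\ell_\rho$, so the two orbits are distinct.

Let $\delta$ be the total delta invariant of $\Gamma$. No component is rational, so $\delta\le25$. If $\Gamma$ is singular, then $\delta=20$ and the singular points form one orbit. This is neither of the two conjugate orbits just found. Apply Hurwitz's formula to the quotient by $G$ of the normalization of $\Gamma$. The quotient is connected, of genus $\gamma$ say, and it has $n_2$ branch points of order two and $n_3\ge2$ of order three. We get
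\[
2(25-\delta)=10=60(2\gamma-2)+30n_2+40n_3 .
\]
Then $n_3\equiv1\pmod 3$, so $n_3\ge4$ and the right side is at least 40. Hence $\Gamma$ is nonsingular. It is connected by Proposition \ref{P:coh}.
\end{proof}

We now decompose $\bigwedge^2U^\vee$. Put $s=\sqrt5$ and
\begin{align*}
P_\pm&=dn\wedge d\bar n-3\,dw\wedge d\bar w\pm s\,(dw\wedge d\bar n+dn\wedge d\bar w),\\
P_0&=dw\wedge d\bar w+3\,dn\wedge d\bar n,\qquad P_1=dw\wedge d\bar n-dn\wedge d\bar w,\\
Q_\pm&=dz\wedge d\bar w-2\,dw\wedge dn\pm s\,dz\wedge d\bar n,\qquad
Q_0=2\,dz\wedge d\bar w+dw\wedge dn .
\end{align*}

\begin{lemma}\label{L:dec}
$\bigwedge^2U^\vee$ is the direct sum of the three $G$-invariant subspaces
\[
\Lambda_\pm=\langle P_\pm,Q_\pm,\tau^*Q_\pm\rangle,\qquad
\Lambda_0=\langle P_0,P_1,Q_0,\tau^*Q_0\rangle .
\]
\end{lemma}

\begin{proof}
Identify $\bigwedge^2U^\vee$ with $\mathfrak{so}(U)$ through the invariant quadratic form
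\[
\textstyle\sum(x_a^2+y_a^2)=6z^2+12(w\bar w+n\bar n).
\]
In the coordinates $e=w+sn$, $f=sw-n$ and their barred analogues, this form is $6z^2+2(e\bar e+f\bar f)$. The cubic \eqref{E:pencil} for $t=1/s$, multiplied by $s$, is
\[
4z^3+2z(e\bar e-2f\bar f)+e^2f+\bar e^2\bar f .
\]
Both forms are killed by the two derivations
\[
(z,e,\bar e,f,\bar f)\mapsto(0,e,-\bar e,-2f,2\bar f),\qquad
(z,e,\bar e,f,\bar f)\mapsto(e,2\bar f,-6z,-2\bar e,0),
\]
and by the conjugate of the second under $\tau$. The corresponding skew forms are $3P_+$, $-6\tau^*Q_+$ and $-6Q_+$. They span a principal $\mathfrak{sl}_2$, which is a maximal subalgebra of $\mathfrak{so}_5$. So $\Lambda_+$ is the annihilator in $\mathfrak{so}(U)$ of a $G$-invariant cubic, and it is $G$-invariant. Changing the sign of $s$ gives $\Lambda_-$. Finally, $\Lambda_0$ is the orthogonal complement of $\Lambda_+\oplus\Lambda_-$.
\end{proof}

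Put $\kappa=(1-s)/(1+s)$. Let $\mathsf R$ be the automorphism of $\bigwedge^2U$ whose transpose acts on $\Lambda_+,\Lambda_-,\Lambda_0$ by $\kappa,\kappa^{-1},1$, and define
\[
\sigma=\mathsf R\circ\textstyle\bigwedge^2\iota .
\]
Since $\iota$ exchanges $\Lambda_+$ and $\Lambda_-$, and $\mathsf R$ commutes with $G$, we have
\begin{equation}\label{E:conj}
\sigma^2=1,\qquad \sigma h\sigma^{-1}=\iota h\iota^{-1}\quad(h\in G).
\end{equation}

\begin{prop}\label{P:sigma}
$\sigma(\Gamma)=\Gamma$.
\end{prop}

\begin{proof}
From the definitions,
\begin{gather*}
\sigma^*P_\pm=\kappa^{\pm1}P_\mp,\qquad\sigma^*P_0=P_0,\qquad\sigma^*P_1=-P_1,\\
\sigma^*Q_\pm=-\kappa^{\pm1}Q_\mp,\qquad\sigma^*Q_0=-Q_0 .
\end{gather*}
Write $\rho=4+r$ and $\rho'=4-r$, with $r^2=21$. Among our ten forms, only the $P$'s are nonzero on $\psi_\rho$. Their values are $P_\pm=1-3\rho\pm s(1+\rho)$, $P_0=\rho+3$ and $P_1=1-\rho$. Equivalently,
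\[
(P_+:P_-:P_0:P_1)=\bigl((1-s)(r-3s):(1+s)(r+3s):-2r:6\bigr).
\]
Applying $\sigma$ has the effect of changing the sign of $r$. So $\sigma(\ell_\rho)=\ell_{\rho'}$.

On $\dot\psi_\rho$ the only nonzero values are $Q_\pm=5\rho\pm s$. From $\rho+\rho'=8$ and $\rho\rho'=-5$ we get
\[
\frac{(5\rho+s)(5\rho'+s)}{(5\rho-s)(5\rho'-s)}=\frac{3-s}{3+s}=\kappa^2 .
\]
This says that $\sigma\dot\psi_\rho$ is proportional to $\dot\psi_{\rho'}$.

Let $C=\sigma(\Gamma)$. By \eqref{E:conj} and Lemma \ref{L:Gsm}, it is a nonsingular irreducible $G$-invariant curve of degree 30, on which elements of order five act freely. We have just shown that it is tangent to $\Gamma$ at the 40 points of the two orbits of the $\ell_\rho$. A Pl\"ucker quadric therefore has at least $80>60$ zeros on $C$. Hence $C\subset G(2,U)$.

Let $E$ be the tautological subbundle on $C$. The cubic $B$ gives a section of $S^3E^\vee$ which vanishes on a divisor of degree 80. Suppose that this section is nonzero. Since $S^3E^\vee$ has slope 45, it is not semistable, and so neither is $E^\vee$. Let $0\to M\to E^\vee\to M'\to0$ be the Harder--Narasimhan filtration. Then $3\deg M\ge80$, so $\deg M'\le3$. The bundle $M'$ is globally generated and $G$-linearized, and its degree is divisible by 5. It is therefore trivial. The surjection $U^\vee\otimes\OO_C\to M'$ now contradicts the irreducibility of $U$.

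So the section vanishes, and $C\subset F$. By Lemma \ref{L:fano}, $\Gamma\cdot C=\frac23K_F\cdot C=20$. As the two irreducible curves have 40 points in common, they coincide.
\end{proof}

\begin{lemma}\label{L:outer}
No automorphism $\alpha$ of $X$ satisfies $\alpha h\alpha^{-1}=\iota h\iota^{-1}$ for all $h\in G$.
\end{lemma}

\begin{proof}
By (A), such an $\alpha$ would act on $\PP(U)$ preserving $Y$, and $\iota^{-1}\alpha$ would centralize $G$ in $\PGL(U)$. Since $G$ is perfect and $U$ is irreducible, Schur's lemma gives $\alpha=\iota$ on $\PP(U)$. But $\iota$ takes $Y$ to the different cubic $A=0$.
\end{proof}

\begin{remark}
The search for this example was suggested by Adler's theorem \cite{Ad} that in characteristic 3 the Mathieu group $M_{11}$ acts on the modular curve of level 11. That theorem is not used in the proofs.
\end{remark}

\section{The main theorem}

\begin{theorem}\label{T:main}
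Let $X$ and $X'$ be prime Fano threefolds of genus 8.
\begin{description}
\item[(i)] The natural map
\[
\mathrm{Isom}(X,X')\longrightarrow\{f\in\mathrm{Isom}(\Gamma,\Gamma'):f^*L'\cong L\}
\]
is bijective.
\item[(ii)] If $X$ is general, $L$ is the only theta-characteristic of $\Gamma$ with $h^0\ge6$, and $\mathrm{Isom}(X,X')\to\mathrm{Isom}(\Gamma,\Gamma')$ is bijective for every $X'$.
\item[(iii)] For the threefold defined by \eqref{E:forms}, the curve $\Gamma$ is nonsingular and has an involution $\sigma$ not induced by an automorphism of $X$. The bundles $L$ and $\sigma^*L$ are distinct theta-characteristics with six sections.
\end{description}
\end{theorem}

\begin{proof}
(i) Realize $X$ and $X'$ in $G(2,V)$. By Proposition \ref{P:coh}, both curves are embedded by complete linear systems, and an isomorphism $f^*L'\cong L$ is unique up to a scalar. So $f$ is the restriction of a unique element of $\PGL(V)$. By Proposition \ref{P:GX} this element takes $U$ to $U'$. We conclude by (A).

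(ii) The first assertion is Proposition \ref{P:unique}. For any isomorphism $f:\Gamma\to\Gamma'$, the bundle $f^*L'$ is a theta-characteristic with six sections. Hence it is $L$, and (i) applies.

(iii) The curve is nonsingular by Lemma \ref{L:Gsm}, and $\sigma$ acts on it by Proposition \ref{P:sigma}. Suppose that $\alpha\in\mathrm{Aut}(X)$ induces $\sigma$. By \eqref{E:conj} and the injectivity in (i), we get $\alpha h\alpha^{-1}=\iota h\iota^{-1}$ for all $h\in G$. This contradicts Lemma \ref{L:outer}. The surjectivity in (i) then gives $\sigma^*L\not\cong L$.
\end{proof}

\begin{corollary}
The map $X\mapsto\Gamma$ on isomorphism classes has finite fibres, and the fibre through a general $X$ is a single point.
\end{corollary}

\begin{proof}
The two-torsion of $\Pic(\Gamma)$ is finite, so $\omega_\Gamma$ has finitely many square roots. Apply parts (i) and (ii) of the theorem.
\end{proof}

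\begin{corollary}
There are a number field $k$ and two prime Fano threefolds of genus 8 over $k$ which are not $k$-isomorphic, although their curves of lines are nonsingular and $k$-isomorphic.
\end{corollary}

\begin{proof}
Take $X$ as in Theorem \ref{T:main}(iii). Its automorphism group is finite, since it embeds in $\mathrm{Aut}(\Gamma)$. Choose $k$ over which $X$, all its automorphisms and $\sigma$ are defined. By Hilbert's irreducibility theorem there is a continuous surjection $\chi:\mathrm{Gal}(\bar k/k)\to G\cong A_5$. Twist $X$ by $\chi$ and by $\iota\chi\iota^{-1}$. The curves of lines are the corresponding twists of $\Gamma$, and by \eqref{E:conj} the map $\sigma$ descends to a $k$-isomorphism between them. A $k$-isomorphism of the two threefolds would give an automorphism of $X$ excluded by Lemma \ref{L:outer}.
\end{proof}

\begin{remark}
In the example, the pairs $(\Gamma,L)$ and $(\Gamma,\sigma^*L)$ are isomorphic, so they give the same complex threefold. It remains open whether $X\mapsto\Gamma$ is injective on all isomorphism classes over $\CC$. By Theorem \ref{T:main}(iii), this cannot be proved by characterizing $L$ in terms of $\Gamma$.
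\end{remark}

\end{document}
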